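\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gray}{Gray}
\DeclareMathOperator{\diag}{diag}

\title{Rank-metric codes over the real and complex numbers:\\ reaching the Singleton bound in the presence of noise}
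\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabidulin codes over number fields meet the Singleton bound, but their decoders need exact data. We consider real $n\times m$ matrices, $n\leq m$, with entries less than $Q$, corrupted by an arbitrary matrix of rank $t$ and by a bounded noise. We show that noise reduces the number of usable words of a Gabidulin code to about $Q^{(n-2t)(m-2t)}$. We then construct explicit codes with about $Q^{m(n-2t)}$ words, which is optimal, and a deterministic polynomial-time decoder for errors, erasures and noise. Entries of $O(\log m)$ bits suffice to come within any fixed $\varepsilon$ of the optimal rate. The result also holds over $\C$, where no linear code has this rate, and for network coding with an unknown real transfer matrix. A second construction, for square matrices, uses $\theta$-polynomials and lattice reduction and is optimal up to a factor independent of $Q$.
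\end{abstract}

\section{Introduction}

Over a finite field, the codes of Delsarte and Gabidulin \cite{Del,Gab} correct every error of rank $t$ in an $n\times m$ matrix, $n\leq m$, and have dimension $m(n-2t)$, the largest possible. Augot, Loidreau and Robert \cite{ALR} extended them to all cyclic field extensions, and in particular to number fields. Much of the interest of characteristic zero comes from real and complex data, as in space-time coding \cite{LK}, low-rank recovery \cite{MPB} and analog network coding \cite{SM}. Such data are never exact. The decoder of \cite{ALR} manipulates coefficients that grow very fast, and the remedy given there, reduction modulo a prime, requires an exact received word.

There is also an obstacle concerning the rate. Neither $\R$ nor $\C$ has an extension of degree more than two, and a complex linear code correcting $t$ errors has dimension at most $(n-2t)(m-2t)$; see \cite{Roth91} and the survey \cite{NZ}. Roth's diagonal codes have this dimension. They are decoded in \cite{FS,Roth18} for exact data, and Forbes and Shpilka \cite{FS} single out stability under noise as an open question. Nuclear norm minimization \cite{RFP,KKRT} is stable, but it applies to linear codes and is subject to the same limit on the rate. Space-time codes from division algebras \cite{Elia} contain enough well separated matrices to do better. However, the efficient decoders that we know for them \cite{JE} assume that the receiver knows the channel, so they handle erasures and not errors.

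In this paper we show that the full performance of Gabidulin codes is available over $\R$ and $\C$, with noise, and in polynomial time. Let the received word be
\[
Y=c+E+N,\qquad \rank E\leq t,\qquad |N_{ij}|\leq 1,
\]
where $E$ is a real matrix of any magnitude and both $E$ and $N$ may depend on $c$. We construct explicit codes $\code\subset\{0,\dots,Q-1\}^{n\times m}$ for which $c$ is recovered exactly, and whose rate satisfies
\begin{equation}\label{eq:intro}
\frac{\log|\code|}{nm\log Q}\;\geq\;1-\frac{2t}{n}-12\sqrt{\frac{\log(8m\log Q)}{\log Q}} .
\end{equation}
No code has rate above $1-2t/n$. For square matrices and $t=n/4$, the rate tends to $1/2$, whereas the codes of \cite{Roth91,FS} have rate $1/4$ on exact data. To our knowledge these are the first efficiently decodable codes that approach the Singleton bound on this channel. They are not linear, and over $\C$ they cannot be.

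In {\bf Section 2} we define the channel, including erasures, and prove the Singleton bound for it. We also show that noise takes away all the advantage of generalized Gabidulin codes over diagonal codes.

In {\bf Section 3} we construct the codes. As in \cite{Roth91}, a Reed--Solomon code is placed on each diagonal, and the loss of rate of that construction comes from its short diagonals. We complete each short diagonal with \emph{less significant digits} of another one. The expansion of a number into digits thus does the work of the missing field extension. Layering along diagonals also appears in D-BLAST \cite{Fos}, and our use of the Gray map is borrowed from Tavildar and Viswanath \cite{TV}.

In {\bf Section 4} we give the decoder and its proof. It reads the diagonals one after the other, as in \cite{FS,Roth18}, and erases unreliable symbols, as in \cite{For}. Exact decoders rely on the fact that an error of rank $t$ has $t$ pivots. This has no meaning for noisy data, and we replace it by a determinant identity which bounds the total number of digits that the error can hide.

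In {\bf Section 5} we return to number fields. For square matrices, we show that the Welch--Berlekamp method of \cite{Loi,ALR} has an archimedean counterpart, and obtain a loss of $O(n^2)$ bits per entry, whatever the value of $Q$. {\bf Section 6} contains small examples.

\section{Rank-metric codes in the presence of noise}

Throughout, $1\leq n\leq m$, rows and columns are numbered from $0$, and $\log$ is in base $2$. We write $\norm{\cdot}$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\norm{\cdot}_F$ for the Frobenius norm. An $n\times m$ matrix whose entries are at most $1$ in absolute value has spectral norm at most $m$. The inputs of algorithms are rational; the rounding of a real received word is part of the noise.

\subsection{The channel}

To treat errors and erasures together, we let the codeword be multiplied by two matrices $H\in\R^{n'\times n}$ and $G\in\R^{m\times m'}$ known to the receiver.

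\begin{definition}[Defect]\label{def:defect}
Let $E\in\R^{n'\times m'}$. The triple $(H,G,E)$ has \emph{defect at most $s$} if there are subspaces $\mathcal W\subset\R^{n'}$ and $\mathcal V\subset\R^{m'}$ such that
\begin{enumerate}
\item $w^\T E=0$ and $\norm{H^\T w}\geq\norm w$ for all $w\in\mathcal W$;
\item $Ev=0$ and $\norm{Gv}\geq\norm v$ for all $v\in\mathcal V$;
\item $(n-\dim\mathcal W)+(m-\dim\mathcal V)\leq s$.
\end{enumerate}
\end{definition}

\begin{definition}[Decoding problem $\mathrm{Dec}(\code,s,\eta)$]\label{def:dec}\hfill
\begin{itemize}
\item \textbf{Input:} $H$, $G$ and $Y=HcG+E+N$, where $c\in\code$, the triple $(H,G,E)$ has defect at most $s$, and $\norm N\leq\eta$.
\item \textbf{Output:} $c$.
\end{itemize}
\end{definition}
The receiver does not know $\mathcal W$ and $\mathcal V$. If $H$ and $G$ are identity matrices and $\rank E\leq t$, the defect is at most $2t$. We say that $\code$ \emph{corrects $t$ errors with noise $\eta$} if $c$ is always determined by $Y$ in this case.

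\begin{proposition}[Singleton bound]\label{prop:singleton}
Let $Q$ be an integer and $2t<n$. If $\code\subset[0,Q)^{n\times m}$ corrects $t$ errors with noise $m$, then $|\code|\leq Q^{m(n-2t)}$.
\end{proposition}
\begin{proof}
Otherwise there are two codewords $c\neq c'$ whose entries have the same integer parts in the first $n-2t$ rows. Let $Y$ be $c$ with its last $t$ rows replaced by those of $c'$. Then $Y-c$ has rank at most $t$. Outside $t$ rows, the entries of $Y-c'$ are less than $1$ in absolute value. So $Y$ can come from both $c$ and $c'$.
\end{proof}

\subsection{Generalized Gabidulin codes and noise}

Let $L/\Q$ be a cyclic extension of degree $m$ with Galois group $\langle\theta\rangle$, and let $g_1,\dots,g_n\in L$ be linearly independent over $\Q$. The code of \cite{ALR} with dimension $k$ is the $L$-linear span of the vectors $(\theta^j(g_1),\dots,\theta^j(g_n))$, $0\leq j<k$. We view its words as rational $n\times m$ matrices through a basis of $L$. For exact data, it corrects $t$ errors when $k=n-2t$.

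\begin{proposition}\label{prop:gab}
Let $\mathcal G$ be the real span of this code, with $k=n-2t$. If $\code\subset\mathcal G$ has entries at most $Q$ in absolute value and corrects $t$ errors with noise $1$, then
\[
|\code|\leq(1+mQ)^{(n-2t)(m-2t)} .
\]
\end{proposition}
\begin{proof}
The algebra $L_\R=L\otimes_\Q\R$ is isomorphic to $\R^m$ or to $\C^{m/2}$, and $\mathcal G$ is a free submodule of $L_\R^n$ of rank $k$. Choose an idempotent $e$ such that $eL_\R$ has real dimension $2t$. The space $e\mathcal G$ has dimension $2tk$. Its words have all their coordinates in $eL_\R$, so they are matrices of rank at most $2t$.

Project $\code$ orthogonally onto the orthogonal complement of $e\mathcal G$ in $\mathcal G$, which has dimension $k(m-2t)$. Suppose that $c\neq c'$ have projections at Frobenius distance at most $2$. Then $c-c'=E'-E+N$, with $E,E'$ of rank at most $t$ and $\norm N\leq2$. This gives $c+E-N/2=c'+E'+N/2$, which is excluded. Hence the unit balls centred at the projections are disjoint. They lie in a ball of radius $1+mQ$, and we conclude by comparing volumes.
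\end{proof}

\section{Layered codes}

In this section and the next, we fix integers $0\leq s<n$, $\eta\geq m$ and $Q\geq2$. Let $q$ be the power of two with $4\eta\log Q\leq q<8\eta\log Q$, and put
\[
h=\left\lfloor\sqrt{\log_qQ}\right\rfloor,\qquad\beta=q^h,\qquad\kappa=(n-s)h-8n .
\]
We assume that $\kappa>0$; the other case is trivial and is treated in {\bf Theorem \ref{thm:main}}. Then $h\geq9$, $q\geq8$, $nh\leq q$ and $\beta^h\leq Q$.

\subsection{Digits and slices}

A matrix $c$ with entries in $\{0,\dots,\beta^h-1\}$ has a unique expansion
\[
c_{ij}=\sum_{\ell=0}^{h-1}x_{ij\ell}\,\beta^{h-1-\ell},\qquad x_{ij\ell}\in\{0,\dots,\beta-1\}.
\]
We call $x_{ij\ell}$ the \emph{digit} at \emph{position} $(i,j,\ell)$. The layer $\ell=0$ is the most significant.

\begin{definition}[Slices]
The \emph{time} of the position $(i,j,\ell)$ is $i+j+\ell m$. The \emph{slice} $S_\tau$ is the set of positions with time $\tau$. It is \emph{full} if $n-1\leq\tau\leq hm-1$.
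\end{definition}
We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

\begin{lemma}\label{lem:slices}\hfill
\begin{enumerate}
\item A full slice has $n$ positions. They lie in distinct rows and in distinct columns.
\item If $(i',j',\ell')\neq(i,j,\ell)$ has time at least that of $(i,j,\ell)$, then
\[
\ell'\geq\ell+1-[i'>i]-[j'>j].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In a full slice, for each row $i$, the integer $\tau-i$ lies in $[0,hm-1]$ and is written $j+\ell m$ in exactly one way. Since $n\leq m$, the $n$ values of $j$ are distinct.

For the second statement, we have $(\ell-\ell')m\leq(i'-i)+(j'-j)$. If $i'\leq i$ and $j'\leq j$, this gives $\ell'\geq\ell$, and equality would force the two positions to coincide. If exactly one of $i'>i$ and $j'>j$ holds, the right-hand side is less than $m$, so $\ell'\geq\ell$. If both hold, it is less than $2m$, so $\ell'\geq\ell-1$.
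\end{proof}

\subsection{From digits to symbols}

For $0\leq x<\beta$, write the bitwise exclusive or of $x$ and $\lfloor x/2\rfloor$ with $h\log q$ bits, most significant first. Cut it into $h$ blocks and identify each block with an element of $\F_q$, called a \emph{symbol}. This is the binary reflected Gray code, and it defines a bijection $\Gray:\{0,\dots,\beta-1\}\to\F_q^h$.

\begin{lemma}\label{lem:gray}
Let $0\leq g\leq h$ be an integer. If $|x-z|\leq q^g$, then $\Gray(x)$ and $\Gray(z)$ differ in at most one of their first $h-g$ symbols.
\end{lemma}
\begin{proof}
These symbols form the Gray codes of $\lfloor x/q^g\rfloor$ and $\lfloor z/q^g\rfloor$. The two integers are equal or consecutive, and the Gray codes of consecutive integers differ in one bit.
\end{proof}

\subsection{Definition of the codes}

Let $\mathrm{RS}$ be a Reed--Solomon code over $\F_q$ of length $nh$ and dimension $\kappa$. Its minimum distance is $sh+8n+1$.

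\begin{definition}[Layered code]
The \emph{layered code} $\code$ is the set of matrices with entries in $\{0,\dots,\beta^h-1\}$ such that
\begin{itemize}
\item in each full slice, the images by $\Gray$ of the $n$ digits, concatenated in the order of the rows, form a word of $\mathrm{RS}$;
\item all other digits are zero.
\end{itemize}
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
For all integers $0\leq s<n\leq m\leq\eta$ and $Q\geq2$, there is a code $\code\subset\{0,\dots,Q-1\}^{n\times m}$ with
\begin{equation}\label{eq:size}
\log|\code|\geq m(n-s)\log Q-12\,nm\sqrt{\log Q\cdot\log(8\eta\log Q)},
\end{equation}
which is constructed and encoded in time polynomial in $m$, $\log Q$ and $\log\eta$. A deterministic algorithm solves $\mathrm{Dec}(\code,s,\eta)$ in time polynomial in these quantities and in the size of its input.
\end{theorem}
\begin{proof}
If $\kappa\leq0$, then $(n-s)\sqrt{\log_qQ}\leq(n-s)(h+1)\leq9n$. The right-hand side of \eqref{eq:size} is negative and we take $\code=\{0\}$.

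Otherwise we take the layered code. It has $hm-n+1\geq(h-1)m$ full slices, and they are encoded independently. Therefore
\[
\log_q|\code|\geq(h-1)m\big((n-s)h-8n\big)\geq m(n-s)h^2-9nmh .
\]
Since $h^2\geq\log_qQ-3h$, this is at least $m(n-s)\log_qQ-12nm\sqrt{\log_qQ}$. Multiplying by $\log q$ gives \eqref{eq:size}. The statement on decoding is {\bf Theorem \ref{thm:correct}} together with {\bf Proposition \ref{prop:cost}} below.
\end{proof}

Taking $s=2t$ and $\eta=m$ gives \eqref{eq:intro}. In particular, for $0<\varepsilon\leq1/2$ and $m\geq1/\varepsilon$, the rate is at least $1-2t/n-\varepsilon$ with $Q=m^{O(1/\varepsilon^2)}$.

\section{Decoding layered codes}

The decoder treats the full slices by increasing time. When it reaches $S_\tau$, it knows the matrix $\hat c$ obtained from $c$ by setting to zero all digits of time at least $\tau$. It estimates each digit of $S_\tau$, together with the precision of the estimate, and then decodes $\mathrm{RS}$.

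\subsection{The algorithm}

Fix a position $(i,j,\ell)\in S_\tau$ and put
\[
Z=\beta^{\ell+1-h}\,(Y-H\hat cG).
\]
We define diagonal matrices of sizes $n$ and $m$ by
\[
D_i=\diag\big(\beta^{[i'>i]}\big)_{0\leq i'<n},\qquad D'_j=\diag\big(\beta^{[j'>j]}\big)_{0\leq j'<m}.
\]
For $w\in\R^{n'}$ and $v\in\R^{m'}$, let
\begin{align*}
\alpha(w)&=(H^\T w)_i, & |w|^2&=\norm w^2+\norm{D_iH^\T w}^2,\\
\alpha'(v)&=(Gv)_j, & |v|^2&=\norm v^2+\norm{D'_jGv}^2 .
\end{align*}
The digit will be estimated by $w^\T Zv$, for vectors with $\alpha(w)=\alpha'(v)=1$. They should be short, and they should cancel as much of the error as the receiver can observe. We measure this by two positive definite quadratic forms:
\begin{align*}
\varphi(w)&=|w|^2+\eta^{-2}\max\big\{(w^\T Zv)^2:\ \alpha'(v)=0,\ |v|\leq1\big\},\\
\varphi'(v)&=|v|^2+\eta^{-2}\max\big\{(w^\T Zv)^2:\ \alpha(w)=0,\ |w|\leq1\big\}.
\end{align*}

\begin{algorithm}[ht]
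\caption{Reading one digit}\label{algo:digit}
\begin{algorithmic}[1]
\REQUIRE $H$, $G$, $Y$, the matrix $\hat c$ and a position $(i,j,\ell)$
\ENSURE $h$ symbols, some of which are erased
\IF{$\alpha=0$ or $\alpha'=0$}
\RETURN $h$ erasures
\ENDIF
\STATE $\hat w\gets$ the minimizer of $\varphi(w)$ subject to $\alpha(w)=1$
\STATE $\hat v\gets$ the minimizer of $\varphi'(v)$ subject to $\alpha'(v)=1$
\STATE $z\gets$ an element of $\{0,\dots,\beta-1\}$ nearest to $\hat w^\T Z\hat v$
\STATE $e\gets\min\big(h,\lfloor\frac12\log_q(\varphi(\hat w)\varphi'(\hat v))\rfloor\big)$
\RETURN $\Gray(z)$ with its last $e$ symbols erased
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Decoding layered codes}\label{algo:dec}
\begin{algorithmic}[1]
\REQUIRE $H$, $G$, $Y$
\ENSURE $c\in\code$
\STATE $\hat c\gets0$
\FOR{$\tau$ from $n-1$ to $hm-1$}
\STATE apply {\bf Algorithm \ref{algo:digit}} to the $n$ positions of $S_\tau$
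\STATE decode the resulting $nh$ symbols in $\mathrm{RS}$, with errors and erasures
\STATE apply $\Gray^{-1}$ and insert the $n$ digits into $\hat c$
\ENDFOR
\RETURN $\hat c$
\end{algorithmic}
\end{algorithm}

\subsection{Proof of the algorithm}

We fix an instance of $\mathrm{Dec}(\code,s,\eta)$ and subspaces $\mathcal W$, $\mathcal V$ as in {\bf Definition \ref{def:defect}}. Until {\bf Theorem \ref{thm:correct}}, we assume that $\hat c$ is correct and we write $x=x_{ij\ell}$. The first step is to bound the interference of the digits that are still unknown.

\begin{proposition}[Interference]\label{prop:interference}
If $w\in\mathcal W$ or $v\in\mathcal V$, then
\[
\big|w^\T Zv-x\,\alpha(w)\alpha'(v)\big|\leq\eta\,|w|\,|v| .
\]
\end{proposition}
\begin{proof}
Let $R$ be the matrix $\beta^{\ell+1-h}(c-\hat c)$ with $x$ subtracted from its entry $(i,j)$. The entry $R_{i'j'}$ is a sum of terms $x_{i'j'\ell'}\beta^{\ell-\ell'}$. By {\bf Lemma \ref{lem:slices}}, only layers $\ell'\geq\ell+1-[i'>i]-[j'>j]$ occur. Hence
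\[
0\leq R_{i'j'}<\beta^{[i'>i]+[j'>j]} .
\]
In other words $R=D_iR_0D'_j$, where the entries of $R_0$ lie in $[0,1)$ and so $\norm{R_0}\leq m\leq\eta$. Since $w^\T Ev=0$, we have
\[
w^\T Zv-x\,\alpha(w)\alpha'(v)=(D_iH^\T w)^\T R_0\,(D'_jGv)+\beta^{\ell+1-h}\,w^\T Nv .
\]
As $\beta^{\ell+1-h}\leq1$, the absolute value of the right-hand side is at most
\[
\eta\big(\norm{D_iH^\T w}\norm{D'_jGv}+\norm w\norm v\big),
\]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

Next we quantify how hard it is to read a row while avoiding the error.

\begin{definition}[Profile]
The \emph{profile} of a subspace $\mathcal U\subset\R^n$ is the sequence
\[
p_i=\min\big\{\norm{D_i\lambda}:\ \lambda\in\mathcal U,\ \lambda_i=1\big\}\in[1,\infty],\qquad0\leq i<n,
\]
where $p_i=\infty$ if there is no such $\lambda$. The profile of a subspace of $\R^m$ is defined in the same way with the matrices $D'_j$.
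\end{definition}

\begin{proposition}[Sum of the profile]\label{prop:profile}
If $\mathcal U$ has codimension $a$, then
\begin{equation}\label{eq:identity}
\prod_{i=0}^{n-1}\Big(1+\frac{\beta^2-1}{p_i^2}\Big)=\beta^{2(n-a)} .
\end{equation}
Consequently, for every set $I$ of indices,
\[
\sum_{i\in I}\min(\log_qp_i,h)\leq ah+\tfrac12|I|\log_q2 .
\]
The same holds in $\R^m$, with $m$ in place of $n$.
\end{proposition}
\begin{proof}
Let the columns of $B$ form a basis of $\mathcal U$, and let $b_i^\T$ be the row $i$ of $B$. Put $A_i=B^\T D_i^2B$ for $-1\leq i<n$, where $D_{-1}=\beta I$. We have $A_{i-1}=A_i+(\beta^2-1)b_ib_i^\T$, so
\[
\frac{\det A_{i-1}}{\det A_i}=1+(\beta^2-1)\,b_i^\T A_i^{-1}b_i,
\qquad\text{and}\qquad
b_i^\T A_i^{-1}b_i=\max_{y\neq0}\frac{(b_i^\T y)^2}{y^\T A_iy}=\frac1{p_i^2}.
\]
The product of these ratios is $\det A_{-1}/\det A_{n-1}$. Since $D_{n-1}=I$, it equals $\beta^{2(n-a)}$. This proves \eqref{eq:identity}, which is obvious if $\mathcal U=0$.

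Now let $\delta_i=h-\frac12\log_q\big(1+(\beta^2-1)p_i^{-2}\big)$. We have $\delta_i\geq0$ because $p_i\geq1$, and $\sum_i\delta_i=ah$ by \eqref{eq:identity}. Finally
\[
1+(\beta^2-1)p_i^{-2}\leq\frac{2\beta^2}{\min(p_i,\beta)^2},
\]
which means that $\min(\log_qp_i,h)\leq\delta_i+\frac12\log_q2$. We sum over $i\in I$.
\end{proof}

From now on, $(p_i)$ is the profile of $H^\T\mathcal W$ and $(p'_j)$ is the profile of $G\mathcal V$. The maps $H^\T$ and $G$ are injective on $\mathcal W$ and $\mathcal V$. So the codimensions $a$ and $b$ of these two images satisfy $a+b\leq s$.

The \emph{cost} of a position is the number of symbols erased by {\bf Algorithm \ref{algo:digit}}, plus twice the number of unerased symbols which differ from those of $\Gray(x)$. The receiver may underestimate the difficulty of a row or of a column, and so erase too few symbols. The next proof shows that a symbol is then wrong, up to a bounded number of exceptions, only if \emph{both} were underestimated. This pays for the factor two.

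\begin{proposition}[Cost of a digit]\label{prop:digit}
Let $U=\log_q(2p_i)$ and $U'=\log_q(2p'_j)$. The cost of the position $(i,j,\ell)$ is at most $7+\min(U,h)+\min(U',h)$.
\end{proposition}
\begin{proof}
If $\alpha=0$ or $\alpha'=0$, the cost is $h$ and one of $U,U'$ is infinite, so the bound holds. Otherwise put
\[
u=\tfrac12\log_q\varphi(\hat w),\qquad u'=\tfrac12\log_q\varphi'(\hat v).
\]
Both are nonnegative, because $\alpha(\hat w)=\alpha'(\hat v)=1$ forces $|\hat w|,|\hat v|\geq1$.

\emph{Comparison with the profile.} Suppose that $p'_j$ is finite. There is $v^*\in\mathcal V$ with $\alpha'(v^*)=1$ and $\norm{D'_jGv^*}=p'_j$. Since $\norm{v^*}\leq\norm{Gv^*}\leq p'_j$, we have $|v^*|\leq\sqrt2\,p'_j$. When $\alpha(w)=0$, {\bf Proposition \ref{prop:interference}} gives $|w^\T Zv^*|\leq\eta|w||v^*|$. Hence $\varphi'(\hat v)\leq\varphi'(v^*)\leq2|v^*|^2\leq4p_j'^2$, that is $u'\leq U'$. This also holds if $p'_j=\infty$. By symmetry, $u\leq U$.

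\emph{Accuracy of the estimate.} Still for finite $p'_j$, write
\[
\hat w^\T Z\hat v-x=\hat w^\T Z(\hat v-v^*)+(\hat w^\T Zv^*-x).
\]
As $\alpha'(\hat v-v^*)=0$, the definition of $\varphi$ bounds the first term by $\eta q^u(|\hat v|+|v^*|)$. {\bf Proposition \ref{prop:interference}} bounds the second by $\eta q^u|v^*|$. Using $|\hat v|\leq q^{U'}$, $|v^*|\leq q^{U'}$ and $3\eta\leq q$, we get
\[
|\hat w^\T Z\hat v-x|\leq q^{1+u+U'} .
\]
This is trivially true if $p'_j=\infty$. By symmetry, the same quantity is at most $q^{1+u'+U}$. Let
\[
g=\min\big(h,\ \lceil1+u+U'\rceil,\ \lceil1+u'+U\rceil\big).
\]
Since $x\in\{0,\dots,\beta-1\}$ and $q^g$ is an integer, we obtain $|z-x|\leq q^g$.

\emph{Counting.} Recall that $e=\min(h,\lfloor u+u'\rfloor)$. If $e=h$, the cost is $h$ and $U+U'\geq h$, so the bound holds. Otherwise $e>u+u'-1$. Moreover $g\geq e$, because $u\leq U$ and $u'\leq U'$. By {\bf Lemma \ref{lem:gray}}, at most $1+g-e$ unerased symbols are wrong, so the cost is at most $2+2g-e$. Now
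\[
g\leq2+u+\min(U',h)\qquad\text{and}\qquad g\leq2+u'+\min(U,h).
\]
Adding these two inequalities and using $e>u+u'-1$ gives the result.
\end{proof}

\begin{theorem}[Correctness]\label{thm:correct}
{\bf Algorithm \ref{algo:dec}} solves $\mathrm{Dec}(\code,s,\eta)$.
\end{theorem}
\begin{proof}
We show by induction that $\hat c$ is correct at the beginning of each round. This is true for $\tau=n-1$, since all earlier digits are zero. Suppose that it is true for $\tau$. The $n$ positions of $S_\tau$ lie in distinct rows and distinct columns. By {\bf Propositions \ref{prop:digit}} and {\bf\ref{prop:profile}}, their total cost is at most
\[
7n+2n\log_q2+(a+b)h+n\log_q2\leq sh+8n,
\]
because $q\geq8$. This is less than the minimum distance of $\mathrm{RS}$, so the slice is decoded correctly. The digits of time at least $hm$ are zero, and therefore the output is $c$.
\end{proof}

\subsection{Complexity of the decoding}

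\begin{proposition}\label{prop:cost}
Let $\mu=\max(m,n',m')$. {\bf Algorithm \ref{algo:dec}} uses $O(nmh\mu^3)$ operations in $\Q$ and at most $hm$ decodings of $\mathrm{RS}$. Its bit complexity is polynomial in $m$, $\log Q$, $\log\eta$ and the size of the input.
\end{proposition}
\begin{proof}
Write $|w|^2=w^\T Aw$, $|v|^2=v^\T A'v$, $\alpha(w)=y^\T w$ and $\alpha'(v)=y'^\T v$. The matrix of the form $\varphi$ is
\[
\Phi=A+\eta^{-2}Z\Big(A'^{-1}-\frac{A'^{-1}y'y'^\T A'^{-1}}{y'^\T A'^{-1}y'}\Big)Z^\T .
\]
We have $\varphi(\hat w)=1/(y^\T\Phi^{-1}y)$ and $\hat w=\varphi(\hat w)\Phi^{-1}y$, and similarly for $\hat v$. The integer $e$ is found by comparisons with powers of $q$. So {\bf Algorithm \ref{algo:digit}} performs a bounded number of products and inversions of rational matrices of order at most $\mu$, and it is called at most $nmh$ times.

The only data passed from one round to the next is $\hat c$, whose entries are integers less than $Q$. Hence the size of the coefficients does not grow with the rounds. Reed--Solomon codes are decoded from errors and erasures in time polynomial in their length and in $\log q$.
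\end{proof}

\begin{remark}[Complex matrices]
Over $\C$, take codewords $c_1+\mathrm{i}c_2$ with $c_1,c_2\in\code$, and $\eta\geq2m$. Replace transposes by adjoints, quadratic forms by Hermitian forms, and $\alpha(w)$ by its conjugate in {\bf Proposition \ref{prop:interference}}. We now have $\norm{R_0}\leq\sqrt2\,m\leq\eta$, and the proofs are otherwise unchanged. The bound on the accuracy of a digit applies to its real and imaginary parts, which are decoded separately in $\mathrm{RS}$. We obtain $|\code|^2$ words, and the exponent $2m(n-2t)$ is again optimal.
\end{remark}

\subsection{Erasures and network coding}

We first consider the network coding erasures treated in \cite{ALR}. They include the erasure of whole rows and columns.

\begin{corollary}[Errors and erasures]
Let $Y_0=c+E+A_rB_r+A_cB_c+N$, where $c\in\code$, $\rank E\leq t$ and $\norm N\leq\eta$. Suppose that $A_r\in\Q^{n\times s_r}$ and $B_c\in\Q^{s_c\times m}$ are known to the receiver. If $2t+s_r+s_c\leq s$, then $c$ is recovered in polynomial time.
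\end{corollary}
\begin{proof}
Let $H$ and $G$ be the orthogonal projections onto $\ker A_r^\T$ and $\ker B_c$. Then $HY_0G=HcG+HEG+HNG$. The spaces $\mathcal W=\ker A_r^\T\cap\ker E^\T$ and $\mathcal V=\ker B_c\cap\ker E$ show that $(H,G,HEG)$ has defect at most $2t+s_r+s_c$.
\end{proof}

The lifting of \cite{SKK} also carries over. It gives a noisy real version of the codes of K\"otter and Kschischang \cite{KK}, in which the receiver knows nothing about the transfer matrix.

\begin{corollary}[Unknown transfer matrix]
Let $X=(mQI_n\mid c)$ with $c\in\code$, and let $Y=H_0X+E+N$. Suppose that the unknown matrix $H_0$ has at least $n-s_r$ singular values greater than or equal to $1$, that $\rank E\leq t$ and that $\norm N\leq\eta/3$. If $2t+s_r\leq s$, then $c$ is recovered from $Y$ in polynomial time.
\end{corollary}
\begin{proof}
Split $Y=(Y_1\mid Y_2)$ and $N=(N_1\mid N_2)$ in the same way as $X$, and let $H=2Y_1/(mQ)$. Let $K$ be the matrix formed by $-c/(mQ)$ on top of $I_m$, so that $XK=0$ and $\norm K\leq\sqrt2$. Then
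\[
2Y_2-Hc=2YK=2EK+2NK,\qquad\norm{2NK}\leq\eta .
\]
Let $\mathcal W$ be the intersection of $\ker E^\T$ with the span of the first $n-s_r$ left singular vectors of $H_0$. Its dimension is at least $n-s_r-t$. For $w\in\mathcal W$ we have $H^\T w=2H_0^\T w+2N_1^\T w/(mQ)$. Since $Q\geq q\geq\eta$, this vector has norm at least $\norm w$. With $\mathcal V=\ker(EK)$, we see that $(H,I_m,2EK)$ has defect at most $2t+s_r$. We apply {\bf Algorithm \ref{algo:dec}} to $H$, $I_m$ and $2Y_2$.
\end{proof}

\section{The case of number fields}

For fixed dimensions, the loss in \eqref{eq:size} is $o(\log Q)$ but it is not bounded. In this section we make it bounded for square matrices. The codes are lattices in cyclic division algebras, of the kind used in space-time coding \cite{Elia}, and the new part is the decoder. It solves a key equation like that of \cite{Loi,ALR}, with degrees replaced by sizes, in the spirit of the decoding of Chinese remainder codes \cite{GRS}.

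\subsection{An order of $\theta$-polynomials}

\begin{lemma}\label{lem:order}
There is a subring $\mathcal O$ of $\R^{n\times n}$ which is a lattice of rank $n^2$ and satisfies $|\det x|\geq1$ for all nonzero $x\in\mathcal O$. It has a basis whose elements have norm at most some integer $B=n^{O(1)}$. The multiplication table of this basis, and its entries to any number of bits, are computable in polynomial time.
\end{lemma}
\begin{proof}
By Linnik's theorem, the least prime in an invertible class modulo $M$ is at most $M^{O(1)}$. So we can find a prime $p\equiv1\bmod 2n$ and a prime $\pi$ which is a primitive root modulo $p$, both at most $n^{O(1)}$. Let $L$ be the subfield of degree $n$ of $\Q(\zeta_p)$. It is cyclic and totally real, and $\pi$ is inert in it. Let $\theta$ generate its Galois group. The Gaussian periods form a basis of $\mathcal O_L$, and their conjugates are at most $p$ in absolute value.

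The valuation at $\pi$ of a norm from $L$ is a multiple of $n$. By Wedderburn's criterion \cite[Ch.~15]{Pierce}, the cyclic algebra $L[X;\theta]/(X^n-\pi)$ is therefore a division algebra. We embed it in $\R^{n\times n}$ by sending $a\in L$ to $\diag(a,\theta(a),\dots,\theta^{n-1}(a))$, and $X$ to $\pi^{1/n}$ times the cyclic shift. The image spans $\R^{n\times n}$ and the determinant is the reduced norm. Let $\mathcal O$ be the image of $\mathcal O_L[X;\theta]/(X^n-\pi)$. The reduced norm of a nonzero element of this order is a nonzero integer. The products of a period by $X^j$, $0\leq j<n$, form a basis with $B=p\pi$.
\end{proof}

\subsection{Decoding by lattice reduction}

\begin{theorem}\label{thm:lll}
For $2t<n$ and every integer $Q\geq2$, there is an explicit code $\code\subset\R^{n\times n}$ whose words have norm at most $Q$, with
\[
\log|\code|\geq n(n-2t)\log Q-O(n^4),
\]
which corrects $t$ errors with noise $1$ in deterministic polynomial time.
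\end{theorem}
\begin{proof}
Let $T$ be the largest power of two, with exponent in $\Z$, such that
\begin{equation}\label{eq:T}
48\cdot2^{n^2}n^2B\,T<Q^{(n-2t)/n} .
\end{equation}
The codewords are the matrices $(Q/T)x$, where $x\in\mathcal O$ has coordinates between $0$ and $T/(n^2B)$. There are at least $(T/(n^2B))^{n^2}$ of them, which gives the announced size. After multiplication by $\nu=T/Q$, the received word is
\[
Y=x+E+N,\qquad\norm x\leq T,\quad\rank E\leq t,\quad\norm N\leq\nu .
\]
Let $M=(I+Y^\T Y/T^2)^{-1/2}$. We have $\norm M\leq1$ and $\norm{YM}\leq T$, so $\norm{EM}\leq3T$ however large $E$ is. On $\mathcal O^2$, consider the quadratic form
\[
F(\Lambda,\Gamma)=\norm\Lambda_F^2+T^{-2}\norm\Gamma_F^2+\nu^{-2}\norm{(\Lambda Y-\Gamma)M}_F^2 .
\]

\emph{A short vector exists.} Let $A$ have $t$ orthonormal columns whose span contains the image of $E$. The form $\norm\Lambda_F^2+Q^2\norm{\Lambda A}_F^2$ has determinant $(1+Q^2)^{nt}$, and $\mathcal O$ has covolume at most $(\sqrt nB)^{n^2}$. By Minkowski's theorem, there is a nonzero $\Lambda\in\mathcal O$ with
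\[
\norm\Lambda_F\leq\rho\quad\text{and}\quad\norm{\Lambda A}_F\leq\rho/Q,\qquad\text{where }\rho=2n^2BQ^{t/n}.
\]
Since $E=AA^\T E$, we get
\[
\norm{(\Lambda Y-\Lambda x)M}_F\leq\norm{\Lambda A}_F\norm{EM}+\rho\nu\leq4\rho\nu .
\]
Hence $F(\Lambda,\Lambda x)\leq18\rho^2$.

\emph{A short vector can be found.} Nonzero elements of $\mathcal O$ have norm at least $1$, so its covolume is at least $n^{-n^2}$. The least eigenvalue of the Gram matrix of its basis is therefore at least $2^{-n^{O(1)}}$. As $M^2$ is rational, we can compute in polynomial time a rational quadratic form between $F/2$ and $2F$. The LLL algorithm \cite{LLL}, in dimension $2n^2$, finds a nonzero vector on which this form is within a factor $2^{2n^2-1}$ of its minimum. This gives $(\Lambda',\Gamma')\neq0$ with
\[
F(\Lambda',\Gamma')\leq\gamma^2,\qquad\gamma=6\cdot2^{n^2}\rho .
\]

\emph{Every short vector gives the message.} Let $\Delta=\Lambda'x-\Gamma'\in\mathcal O$. We have $\norm\Delta\leq2\gamma T$. If $v$ is a unit vector of $\ker E$, then $\norm{Yv}\leq2T$, so $\norm{M^{-1}v}\leq\sqrt5$ and
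\[
\norm{\Delta v}\leq\norm{(\Lambda'Y-\Gamma')M}\norm{M^{-1}v}+\norm{\Lambda'Nv}\leq4\gamma\nu .
\]
We apply Hadamard's inequality in an orthonormal basis containing $n-t$ vectors of $\ker E$:
\[
|\det\Delta|\leq(4\gamma T)^nQ^{-(n-t)}=\big(48\cdot2^{n^2}n^2B\,T\big)^nQ^{-(n-2t)}<1,
\]
by \eqref{eq:T}. Thus $\Delta=0$. In particular $\Lambda'\neq0$, since otherwise $\Gamma'=0$ too. The coordinates of $x=\Lambda'^{-1}\Gamma'$ are then obtained by solving a rational linear system.
\end{proof}

\section{Examples}

\subsection{Slices}

For $n=m=3$, the times of the positions in the first three layers are
\[
\begin{pmatrix}0&1&2\\1&2&3\\2&3&4\end{pmatrix},\qquad
\begin{pmatrix}3&4&5\\4&5&6\\5&6&7\end{pmatrix},\qquad
\begin{pmatrix}6&7&8\\7&8&9\\8&9&10\end{pmatrix}.
\]
The slice $S_3$ contains the leading digits of $c_{12}$ and $c_{21}$, and the second digit of $c_{00}$. A diagonal code \cite{Roth91} protects these two short diagonals separately and pays the redundancy twice. The layered code pays it once.

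\subsection{A profile}

Let $n=3$, $\beta=\gamma^3$ and $H=I$. Consider an error of rank one whose image is spanned by $(1,\gamma,\gamma^2)^\T$, and let $\mathcal U$ be the orthogonal plane. A direct computation gives
\[
p_0^2=p_1^2=p_2^2=\frac{1+\gamma^2+\gamma^4}{1+\gamma^2}.
\]
Each factor in \eqref{eq:identity} equals $\gamma^4$, and the product is $\beta^4$, as expected. Since $p_i$ is close to $\beta^{1/3}$, this error hides one third of a digit in each row. An error whose image is spanned by $(1,0,0)^\T$ has profile $(\infty,1,1)$ and hides one whole digit in the first row. The total is the same, but the first error has no row that could serve as a pivot.

\section{Conclusion}

The Singleton bound for the rank metric can be approached over $\R$ and $\C$, in the presence of noise, by explicit codes with a polynomial-time decoder. The condition for correcting $t$ errors, $s_r$ row erasures and $s_c$ column erasures is $2t+s_r+s_c\leq s$, as for a Gabidulin code of minimum distance $s+1$. The codewords have entries of logarithmic size, and the coefficients do not grow from one round of the decoder to the next.

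We have not optimized the constants, and the results are asymptotic. The loss with respect to the Singleton bound is $O(\sqrt{\log Q\cdot\log(m\log Q)})$ bits per entry for layered codes, and $O(n^2)$ bits per entry for the square codes of Section 5. We do not know whether a loss of $O(\log m)$ bits is compatible with polynomial-time decoding. Nor do we know the best rate when $Q$ stays bounded and the dimensions grow.

\end{document}
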